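# Stable vortex lattices of a Bose–Einstein condensate selected by two sublattices of dissipative sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether removing atoms from a periodic set of lattice sites can select a condensate with a complex-valued order parameter. We use the discrete Gross–Pitaevskii equation, with no strong-loss approximation. The vortex state proposed earlier for the dissipative honeycomb lattice turns out to be unstable for every loss rate and every nonzero interaction, and a general obstruction holds at weak interaction. We then construct a dice lattice, with positive nearest-neighbor tunneling and on-site loss only, which avoids the obstruction. Every solution on this lattice converges to the vacuum or to one of two conjugate vortex–antivortex lattices. When one dissipative sublattice is deep, the vortex lattices are attracting, for all system sizes at once, in an explicit and asymptotically sharp window of densities.

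## I. Introduction

Bose–Einstein condensates (BEC) with a complex-valued order parameter have been produced in higher bands and in shaken optical lattices [1]. It is also possible to remove atoms from chosen lattice sites [2]. Shchesnovich [3] proposed to obtain the first effect from the second, by making a periodic sublattice dissipative. For a honeycomb lattice with strong loss he found dark states made of alternating vortices and antivortices. He argued that a weak interaction selects one of them, since they minimize the interaction energy among the lowest dark states.

The purpose of this paper is to establish such a selection from the equations of motion. Loss does not in general lower the energy per atom, so the energy argument needs checking. We find that it fails in the honeycomb lattice. We then give a related lattice in which the selection can be proved. There, the vortex lattices are the only nonzero long-time states for any loss rate and any nonzero interaction (Theorem 1), and they are attractors under an explicit condition (Theorem 2).

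Condensates can be engineered by reservoirs coupled to inter-site currents [4] or by driven auxiliary qubits that conserve the boson number [5]. Plain local loss is known to generate dark solitons [6]. The closest recent work, by Ceulemans *et al.* [7], shows numerically that one lossy site can stabilize a dark soliton in a Bose–Hubbard chain. That order parameter is real. Vortex lattices on the dice lattice have been obtained with a magnetic flux [8], which is absent here. We know of no earlier proof that on-site loss makes a vortex lattice an attractor in a lattice with real tunneling.

Two known mechanisms enter. The instability is a lattice version of "gain through losses" in four-wave mixing [9]. The cure is an energy-selective loss, as in sideband cooling [10] and in the stabilization of photonic lattices [11].

Section II treats the honeycomb lattice and the obstruction. Section III introduces the dice lattice and classifies its long-time states. Section IV proves their stability, and Section V discusses the results.

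## II. The honeycomb lattice and the instability at weak interaction

We consider a finite Bose–Hubbard lattice with a real symmetric one-particle Hamiltonian $h$ and on-site interaction $U$. Atoms are removed at the rate $\Gamma=2\kappa>0$ from a set of sites with projector $P$. At large filling the order parameter obeys ($\hbar=1$)

$$
i\dot\psi=(h-i\kappa P)\psi+U|\psi|^2\psi . \tag{1}
$$

All results below concern Eq. (1). Products of vectors are taken site by site, and a bar denotes complex conjugation.

Suppose that $h\varphi=E\varphi$, $P\varphi=0$ and $|\varphi_j|\in\{0,1\}$. Then $\sqrt n\,\varphi e^{-i(E+g)t}$, with $g=Un$, is an exact dark solution. Adding $ue^{-i\omega t}+\bar v e^{i\bar\omega t}$ to $\sqrt n\,\varphi$ gives the Bogoliubov equations

$$
\omega u=(A+gV)u+g\varphi^2v,\qquad -\omega v=(\bar A+gV)v+g\bar\varphi^2u, \tag{2}
$$

where $A=h-E-i\kappa P$ and $V=2|\varphi|^2-1$. A frequency with $\operatorname{Im}\omega>0$ means instability.

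In the honeycomb lattice of Ref. [3], with tunneling $J$, the non-dissipative sites form disjoint hexagons. These can be labelled by $l=1,2,3$ so that each dissipative site touches one hexagon of each label. The proposed states have $E=-2J$ and $\varphi=e^{\pm2\pi il/3}$ on the hexagons.

**Proposition 1.** *These states are unstable for all $\kappa>0$ and all $g\ne0$.*

*Proof.* Take $u=u_0\bar\varphi$, with $v=v_0$ on the hexagons and $v=w$ on the dissipative sites. Since $\varphi^3=1$ on the hexagons, Eq. (2) closes:

$$
(\omega-g)u_0=gv_0,\quad (\omega+g)v_0+gu_0=Jw,\quad (\omega+2J-g+i\kappa)w=3Jv_0 .
$$

Hence

$$
\omega^3+(2J-g+i\kappa)\omega^2-3J^2\omega+3J^2g=0 .
$$

No root is real, because the imaginary part would force $\omega=0$. The roots satisfy $\sum_j1/\omega_j=1/g$, which is real. Their imaginary parts therefore cannot all be negative. ∎

For small $g$ the growing mode is the opposite vortex lattice $\bar\varphi$, with $\operatorname{Im}\omega\simeq\Gamma g^2/(6J^2)$. This rate is of the order of the nonlinear dissipation discarded in Ref. [3]. The effect is general.

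**Proposition 2.** *Let $\varphi$ and $\bar\varphi$ form a basis of $\ker A$, and let $Q$ project on its orthogonal complement. If $\eta=PA^{-1}Q\varphi^3\neq0$, the dark solution is unstable for all sufficiently small $g\ne0$.*

*Proof.* Every vector in $\ker A$ is annihilated by $P$, and hence by $A^\dagger=\bar A$. Thus $A$ is invertible on the range of $Q$, and zero is a semisimple eigenvalue of Eq. (2) at $g=0$.

Let $\chi\in\ker A$ be a unit vector orthogonal to $\varphi$, with its phase chosen so that $\rho=\langle\chi,\varphi^2\bar\chi\rangle\ge0$. We have $\bar\chi=\alpha\varphi+\alpha'\bar\varphi$ with $\alpha\neq0$. Therefore $Q\varphi^2\bar\chi=\alpha Q\varphi^3\ne0$, and $\rho<1$.

First-order perturbation theory on the kernel gives the frequencies $0,0,\pm g\omega_*$, where $\omega_*=\sqrt{1-\rho^2}$. The simple branch $g\omega_*$ has $(u,v)=(\chi,-\tau\bar\chi)+O(g)$, with $\tau=\rho/(1+\omega_*)<1$. Applying $Q$ to Eq. (2) gives

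$$
Pu=g\tau\alpha\eta+O(g^2),\qquad Pv=-g\bar\alpha\bar\eta+O(g^2).
$$

Equation (2) also implies $\operatorname{Im}\omega\,(\|u\|^2-\|v\|^2)=\kappa(\|Pv\|^2-\|Pu\|^2)$. Thus $\operatorname{Im}\omega=\kappa g^2|\alpha|^2\|\eta\|^2+O(g^3)>0$. ∎

In physical terms, two condensate atoms scatter into the modes $\bar\varphi$ and $\varphi^3$. The second is removed, and the first accumulates. Unless $\eta$ vanishes, a stable state must therefore be sought at finite interaction.

## III. The dice lattice with two periodic sublattices of dissipative sites

Contracting each hexagon of the previous lattice to one well gives the dice lattice. Its non-dissipative sites form a triangular lattice $\mathbf r=n_1\mathbf a_1+n_2\mathbf a_2$, where the unit vectors $\mathbf a_{1,2}$ make an angle $\pi/3$. We take $L\times L$ such sites with periodic boundary conditions, $L$ being a multiple of 3. The label $l=n_1-n_2 \pmod 3$ takes all three values on each triangle.

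There is a dissipative site at the center of every triangle. We make two modifications.

1. The centers of the upward triangles ($\sigma=1$) have energy $\varepsilon_1=-W$. Those of the downward triangles ($\sigma=2$) have energy $\varepsilon_2=\varepsilon$.
2. The tunneling from a center of type $\sigma$ to a corner with label $l$ is $J_\sigma c_l>0$. The numbers $c_1,c_2,c_3$ are the sides of a nondegenerate **scalene** triangle, normalized by $\sum_l c_l^2=1$.

With $z_{\mathbf r}$ the corner amplitudes and $b_d$ the center amplitudes, Eq. (1) reads

$$
\begin{aligned}
i\dot z_{\mathbf r}&=U|z_{\mathbf r}|^2z_{\mathbf r}-c_{l(\mathbf r)}\sum_{d\sim\mathbf r}J_{\sigma(d)}b_d,\\
i\dot b_d&=(\varepsilon_{\sigma(d)}-i\kappa+U|b_d|^2)b_d-J_{\sigma(d)}\sum_{\mathbf r\sim d}c_{l(\mathbf r)}z_{\mathbf r}.
\end{aligned}\tag{3}
$$

A triangle is determined by its sides. Hence, up to a common phase, the equation $\sum_lc_l\varphi_l=0$ with $|\varphi_l|=1$ has exactly two solutions, $\varphi$ and $\bar\varphi$. No ratio $\varphi_l/\varphi_m$ with $l\neq m$ is real. They give the exact solutions

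$$
b=0,\qquad z_{\mathbf r}=\sqrt n\,e^{i\theta-igt}\varphi_{l(\mathbf r)}\quad\text{or}\quad z_{\mathbf r}=\sqrt n\,e^{i\theta-igt}\bar\varphi_{l(\mathbf r)} . \tag{4}
$$

The phase winds by $\pm2\pi$ around every dissipative site, with opposite signs on the two sublattices. These are vortex–antivortex lattices of the kind sought in Ref. [3].

**Theorem 1.** *For any $U\ne0$, $\kappa>0$ and any $L$, every solution of Eq. (3) converges to zero or, up to the global phase, to one of the two vortex lattices (4).*

*Proof.* The atom number obeys $\dot N=-2\kappa\sum_d|b_d|^2$. By LaSalle's invariance principle [12], the limit set of a solution is compact, connected and invariant, $N$ is constant on it, and $b\equiv0$ on it.

A solution in this set has $z_{\mathbf r}(t)=z_{\mathbf r}(0)e^{-iU|z_{\mathbf r}|^2t}$. It also satisfies $\sum c_lz_{\mathbf r}(t)=0$ on every triangle for all $t$. Exponentials with distinct frequencies are linearly independent. So the nonzero corners of a triangle split into groups of equal modulus, and the sum vanishes for each group.

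A group cannot have one member. It cannot have two, since the $c_l$ are distinct. Each triangle therefore carries a multiple, possibly zero, of $\varphi$ or of $\bar\varphi$. Adjacent triangles share two corners, and $\varphi_l/\varphi_m$ is not real, so they carry the same multiple of the same pattern.

The limit set thus lies in the two circles (4) with a fixed $n\ge0$. For $n>0$ these are disjoint, and a connected set lies in only one of them. ∎

The unequal tunneling has removed all real dark patterns, such as $(1,-1,0)$. It remains to show that the vortex lattices do attract.

## IV. Stability of the vortex lattice

Define

$$
\beta=\frac{J_1^2}{W},\qquad \rho=\Big|\sum_lc_l^2\varphi_l^2\Big| .
$$

The law of cosines gives

$$
\rho^2=6\sum_lc_l^4-2=2\sum_{l<m}(c_l^2-c_m^2)^2>0 .
$$

We assume from now on that $\max c_l\le\sqrt2\min c_l$. With $m=\min c_l^2$, summing the inequalities $(c_l^2-m)(c_l^2-2m)\le0$ gives $\sum c_l^4\le3m-6m^2\le3/8$. Hence $\rho\le1/2$.

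**Theorem 2.** *Fix the $c_l$, the positive numbers $U,J_2,\kappa,\varepsilon$, and a compact interval $I\subset(0,\infty)$. There is a constant $R$, independent of $L$, such that the following holds whenever $\beta\ge R$ and $W\ge R\beta$.*

*(a) Suppose that for all $g\in I$*

$$
(\varepsilon-2g)^2+\kappa^2<\rho^2g^2 . \tag{5}
$$

*Then, for all $g\in I$ and all $L$, every Bogoliubov frequency of either state (4) has $\operatorname{Im}\omega<0$, apart from a double zero. Each state is stable up to the global phase. Every sufficiently close solution converges exponentially to a vortex lattice of the same chirality and a nearby nonzero density.*

*(b) If the opposite strict inequality holds on $I$, both states are unstable for all $g\in I$ and all $L$.*

When $\rho\varepsilon>\sqrt{4-\rho^2}\,\kappa$, condition (5) is the window $g_-<g<g_+$, where

$$
g_\pm=\frac{2\varepsilon\pm\sqrt{\rho^2\varepsilon^2-(4-\rho^2)\kappa^2}}{4-\rho^2}.
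$$

For example, $c\propto(5,6,7)$ and $\kappa=\varepsilon/10$ allow $I=[0.44\,\varepsilon,\,0.60\,\varepsilon]$. The rest of this section proves the theorem. Below, $\varphi$ denotes either of the two patterns.

### A. Reduction to three components

We measure energies in units of $g$ and put $\Delta=\varepsilon-1$ and $\zeta=\omega+i\kappa$. Condition (5) becomes $(\Delta-1)^2+\kappa^2<\rho^2$, which implies $\Delta>1/2$.

For $\operatorname{Im}\omega>-\kappa$ the dissipative sites can be eliminated from Eq. (2) exactly. Each edge of the triangular lattice belongs to one triangle of each type. Both sublattices therefore produce the same operator $H=CFC$, where $C=\operatorname{diag}(c_l)$ and $F$ has the symbol

$$
f(\mathbf k)=|1+e^{i\mathbf k\cdot\mathbf a_1}+e^{i\mathbf k\cdot\mathbf a_2}|^2 .
$$

With $\Phi=\operatorname{diag}(\varphi_l^2)$, we obtain

$$
(1-\omega+M_+H)u+\Phi v=0,\qquad(1+\omega+M_-H)v+\bar\Phi u=0, \tag{6}
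$$

$$
M_\pm=\frac{J_1^2}{W+1\pm\zeta}-\frac{J_2^2}{\Delta\mp\zeta}.
$$

The symmetry $(\omega,u,v)\to(-\bar\omega,\bar v,\bar u)$ allows us to take $\operatorname{Re}\omega\ge0$.

Put $h_u=\langle u,Hu\rangle$ and $h_v=\langle v,Hv\rangle$. Take the scalar products of Eqs. (6) with $u$ and $v$ and add the imaginary parts. This gives the balance

$$
\operatorname{Im}\omega\,(\|u\|^2-\|v\|^2)=S_-h_v-S_+h_u, \tag{7}
$$

$$
S_\pm=\operatorname{Im}\zeta\left[\frac{J_1^2}{|W+1\pm\zeta|^2}+\frac{J_2^2}{|\Delta\mp\zeta|^2}\right].
$$

Let $\mathbf K$ be defined by $e^{i\mathbf K\cdot\mathbf r}=e^{2\pi il/3}$. For Bloch waves with quasimomentum $\mathbf q$ in the reduced zone, $u$ and $v$ are vectors in $\mathbb C^3$ indexed by $l$. The matrix $F(\mathbf q)$ has the eigenvectors $(e^{2\pi ijl/3})_l$ with eigenvalues $f(\mathbf q+j\mathbf K)$, $j=0,\pm1$.

The function $f$ vanishes only at $\pm\mathbf K$, where $f(\mathbf q\pm\mathbf K)=\frac34q^2+O(q^3)$, and $f(0)=9$. So $H(\mathbf q)\ge\text{const}\cdot q^2$, and for small $q$

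$$
\beta H=\beta p\,cc^T+T,\qquad T=\xi C^2+O(\xi q),\qquad\xi=\tfrac34\beta q^2, \tag{8}
$$

where $p=3+O(q^2)$ and $T$ is Hermitian.

Let $\Pi=1-cc^T$, and let $\chi$ be a unit vector orthogonal to $c$ and $\varphi$. The unitary $\Phi$ maps $\bar\varphi$ to $\varphi$. It thus maps the plane spanned by $\bar\chi,c$ onto that spanned by $\chi,c$. The diagonal entries of a $2\times2$ unitary matrix have equal moduli, and $|\langle c,\Phi c\rangle|=\rho$. With a suitable phase of $\chi$, it follows that

$$
\Pi\Phi\bar\chi=\rho\chi,\qquad|\langle c,\Phi\bar\chi\rangle|=\omega_*\equiv\sqrt{1-\rho^2}. \tag{9}
$$

Suppose that the spectral claim in (a) fails for every $R$, apart from the point $(\mathbf q,\omega)=(0,0)$, which is treated in Section IV E. Then there is a sequence of solutions of Eq. (6) with

$$
\beta\to\infty,\quad W/\beta\to\infty,\quad\operatorname{Im}\omega\ge0,\quad(\mathbf q,\omega)\ne(0,0),\quad\|u\|^2+\|v\|^2=1 .
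$$

We allow all $\mathbf q$, so the argument covers all $L$. We pass to subsequences freely. In particular, the rescaled $\Delta,\kappa,J_2$ converge to values that obey (5). In each case below we show that the two sides of Eq. (7) have incompatible signs.

### B. High frequencies

*The case $|\omega|>W/2$.* Here $|M_+|=O(\beta)=o(W)$, so the first of Eqs. (6) gives $\|u\|=O(\|v\|/W)$. The second then gives $|M_-|\,\|Hv\|\ge W\|v\|/3$.

In particular $M_-$ is large, so its first term dominates and $S_-\ge\operatorname{Im}\zeta\,|M_-|^2/(4J_1^2)$. Using $h_v\ge\|Hv\|^2/\|H\|$, we find

$$
S_-h_v\ge\text{const}\cdot\operatorname{Im}\zeta\,\frac W\beta\|v\|^2,\qquad S_+h_u=O\!\left(\frac{\operatorname{Im}\zeta}{W^2}\|v\|^2\right).
$$

The right side of Eq. (7) is positive, while the left side is not.

*The case $|\omega|\to\infty$ with $|\omega|\le W/2$.* Now $|M_\pm|$ are of order $\beta$, and $-o(1)\le\arg M_-\le\pi/6+o(1)$. Since $0\le\arg(1+\omega)\le\pi/2$, we have

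$$
|1+\omega+M_-\lambda|\ge\text{const}\cdot(|\omega|+\beta\lambda)\qquad\text{for }\lambda\ge0 .
$$

Diagonalizing $H$ in the second of Eqs. (6) gives $\|v\|=O(\|u\|/|\omega|)$ and $\beta h_v=O(\|u\|^2/|\omega|)$. The scalar product of the first equation with $u$ gives $\beta h_u\ge\text{const}\cdot|\omega|\,\|u\|^2$.

Thus $h_v/h_u\to0$, whereas $S_-/S_+\le9+o(1)$. The right side of Eq. (7) is negative, while the left side is not.

### C. Bounded nonzero frequencies

Let $\omega\to\omega_0$ and $(u,v)\to(u_0,v_0)$. Then $M_\pm=\beta m_\pm$ with $m_\pm\to1$, and Eq. (6) shows that $\beta Hu$ and $\beta Hv$ are bounded. Therefore $\xi$ is bounded, say $\xi\to\xi_0$. By Eq. (8), $\beta\langle c,u\rangle$ and $\beta\langle c,v\rangle$ are bounded as well.

Consequently $u_0,v_0\perp c$, and with $G=\Pi C^2\Pi$

$$
(1-\omega_0+\xi_0G)u_0=-\Pi\Phi v_0,\qquad(1+\omega_0+\xi_0G)v_0=-\Pi\bar\Phi u_0 . \tag{10}
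$$

For real $\omega_0$, the deep sites contribute only $O(\beta/W)$ to $S_\pm$, so

$$
\frac{S_+}{S_-}\to s(\omega_0)=1+\frac{4\omega_0\Delta}{(\omega_0-\Delta)^2+\kappa^2}.
$$

To contradict Eq. (7), it suffices to show that $\|u_0\|>\|v_0\|$ and $\limsup h_v/h_u<s(\omega_0)$.

*The case $\xi_0>0$.* Equations (10) imply

$$
\omega_0(\|u_0\|^2-\|v_0\|^2)=\|u_0+\Phi v_0\|^2+\xi_0(\|Cu_0\|^2+\|Cv_0\|^2)>0 .
$$

So $\omega_0$ is real and positive, and $\|u_0\|>\|v_0\|$. By Eq. (8), $h_v/h_u\to\|Cv_0\|^2/\|Cu_0\|^2$.

If $\omega_0\ge1$, we use a second consequence of Eq. (10),

$$
\xi_0(\|Cu_0\|^2-\|Cv_0\|^2)=(\omega_0-1)\|u_0\|^2+(\omega_0+1)\|v_0\|^2\ge0 .
$$

The limiting ratio is then at most $1<s(\omega_0)$.

If $\omega_0<1$, put $y=\Pi\bar\Phi u_0$. Since $G\ge0$, Eqs. (10) give

$$
\|v_0\|\ge(1-\omega_0)\|u_0\|,\quad\|y\|\ge(1+\omega_0)\|v_0\|,\quad\|Cy\|\ge(1+\omega_0)\|Cv_0\| .
$$

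The first two inequalities yield $\|\bar\Phi u_0-y\|^2=\|u_0\|^2-\|y\|^2\le2\omega_0^2\|u_0\|^2$. We also have $\|C\bar\Phi u_0\|=\|Cu_0\|$ and $\|C\|\,\|u_0\|\le\sqrt2\,\|Cu_0\|$. Hence $\|Cy\|\le(1+2\omega_0)\|Cu_0\|$, and

$$
\frac{\|Cv_0\|^2}{\|Cu_0\|^2}\le\left(\frac{1+2\omega_0}{1+\omega_0}\right)^2\le1+2\omega_0 .
$$

By (5), the convex function $(\omega-\Delta)^2+\kappa^2$ is less than $2\Delta$ at $\omega=0$ and at $\omega=1$, and hence in between. This gives $s(\omega_0)>1+2\omega_0$, as required.

*The case $\xi_0=0$, $\omega_0\ne0$.* By Eqs. (9) and (10), $\omega_0=\omega_*$, $u_0\propto\chi$, $v_0\propto\bar\chi$, and

$$
\frac{\|u_0\|^2}{\|v_0\|^2}=\frac{1+\omega_*}{1-\omega_*}>1 .
$$

This is the mode that grows in Proposition 2. The $c$ components of Eqs. (6) give $\beta p|\langle c,u\rangle|\to\omega_*\|v_0\|$ and $\beta p|\langle c,v\rangle|\to\omega_*\|u_0\|$. Therefore

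$$
\begin{aligned}
\beta h_u&=\frac{\omega_*^2\|v_0\|^2+o(1)}{3\beta}+\xi\,[\|Cu_0\|^2+o(1)],\\
\beta h_v&=\frac{\omega_*^2\|u_0\|^2+o(1)}{3\beta}+\xi\,[\|Cv_0\|^2+o(1)].
\end{aligned}\tag{11}
$$

Because $\|C\chi\|=\|C\bar\chi\|$, we have $\|Cv_0\|<\|Cu_0\|$. Thus $\limsup h_v/h_u\le(1+\omega_*)/(1-\omega_*)$, and the ratio converges to this bound if $\mathbf q=0$. Finally, direct algebra gives

$$
s(\omega_*)>\frac{1+\omega_*}{1-\omega_*}\iff(\Delta-1)^2+\kappa^2<\rho^2, \tag{12}
$$

which is condition (5).

### D. Phonons

There remains the case $\xi_0=\omega_0=0$. Write $u=u_1\varphi/\sqrt3+u'$ and $v=v_1\bar\varphi/\sqrt3+v'$, with $u'\perp\varphi$ and $v'\perp\bar\varphi$. The scalar products of Eqs. (6) with $u'$ and $v'$ give

$$
\begin{aligned}
&\|u'+\Phi v'\|^2+\beta p\left(\operatorname{Re}m_+|\langle c,u'\rangle|^2+\operatorname{Re}m_-|\langle c,v'\rangle|^2\right)\\
&\qquad\le|\omega|(\|u'\|^2+\|v'\|^2)+O(\xi)(\|u'\|+\|v'\|).
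\end{aligned}\tag{13}
$$

The form $\|u'+\Phi v'\|^2+|\langle c,u'\rangle|^2+|\langle c,v'\rangle|^2$ is positive definite. Indeed, it can vanish only if $v'\propto\bar\chi$ and $\langle c,\Phi v'\rangle=0$, and then $v'=u'=0$ by Eq. (9). Hence $u',v'=O(\xi)$ and $\beta(|\langle c,u\rangle|^2+|\langle c,v\rangle|^2)=O(\xi^2)$.

The remaining components of Eqs. (6) read

$$
(1-\omega+m_+k_+)u_1+v_1=O(\xi^2),\qquad(1+\omega+m_-k_-)v_1+u_1=O(\xi^2),
$$

where $k_+=\langle\varphi,T\varphi\rangle/3$ and $k_-=\langle\bar\varphi,T\bar\varphi\rangle/3$. Both equal $\frac13\xi[1+O(q)]$.

If $\mathbf q=0$, these equations force $\omega=0$, which was excluded. Otherwise their determinant is $O(\xi^2)$, which gives

$$
\omega=\sqrt{2\xi/3}\,[1+o(1)],\qquad|v_1|^2=|u_1|^2[1-2\operatorname{Re}\omega+O(\xi)] .
$$

So $\|u\|>\|v\|$. Moreover $\beta h_u=k_+|u_1|^2+O(\xi^2)$ and $\beta h_v=k_-|v_1|^2+O(\xi^2)$. Since $q=O(\sqrt{\xi/\beta})=o(\sqrt\xi)$, we obtain

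$$
h_v/h_u=1-2\operatorname{Re}\omega+O(\xi)+O(q)<1 .
$$

On the other hand,

$$
S_+-S_-=4\operatorname{Re}\zeta\operatorname{Im}\zeta\left[\frac{J_2^2\Delta}{|\Delta^2-\zeta^2|^2}-\frac{J_1^2(W+1)}{|(W+1)^2-\zeta^2|^2}\right]>0,
$$

because the second term is $O(\beta/W^2)$. This contradicts Eq. (7) in the last case.

### E. The zero mode, nonlinear stability and sharpness

At $\mathbf q=0$, the components $(u_1,v_1)$ decouple and contribute the factor $-\omega^2$ to the determinant of Eq. (6). The other block is invertible at $\omega=0$, by Eq. (13). The eliminated sites contribute no zeros with $\operatorname{Im}\omega>-\kappa$. Thus zero has algebraic multiplicity exactly two, and the spectral claim in (a) is proved.

Near a state (4), remove the global phase by requiring $\langle\varphi,z\rangle>0$. In the resulting smooth system the states (4) form a curve of equilibria parametrized by $n$. The linearization has a simple zero eigenvalue, with eigenvector tangent to this curve, and all its other eigenvalues have negative real parts.

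The generalized principle of linearized stability [13] states that such an equilibrium is stable, and that every nearby solution converges exponentially to a point of the curve. This completes (a).

For (b), take $\mathbf q=0$ and any sequence with $\beta\to\infty$ and $W/\beta\to\infty$. In the block complementary to $(u_1,v_1)$, divide the two $c$ components of Eq. (6) by $3\beta m_\pm$. Near $\omega_*$ the determinant then converges uniformly, up to a constant factor, to $\omega^2-\omega_*^2$. By Hurwitz's theorem there is a frequency $\omega\to\omega_*$.

The derivation of Eq. (11) did not use the sign of $\operatorname{Im}\omega$, so it applies to this mode. When (5) is reversed, so is the inequality for $s(\omega_*)$ in Eq. (12). Equation (7) then gives $\operatorname{Im}\omega>0$. The value $\mathbf q=0$ is present for every $L$, which proves (b). ∎

## V. Conclusion

On-site loss can select and stabilize a condensate with a complex-valued order parameter, although the honeycomb scheme of Ref. [3] does not achieve this. In the dice lattice, any condensate that survives is a vortex–antivortex lattice. In the window (5) it attracts an open set of initial states, and a single choice of lattice parameters works for all system sizes.

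Each ingredient has a definite role. The deep sublattice supplies the phase stiffness $\beta$. The unequal tunneling excludes the real dark patterns. It also makes the opposite-vortex mode leak to the dissipative sites at the frequency $+g\omega_*$, and not only at $-g\omega_*$. The second sublattice absorbs the positive frequency preferentially, which turns the gain of Proposition 2 into damping. The window closes for equal tunneling, $\rho=0$, and it requires $g>\kappa/\rho$, in agreement with Section II.

The results have the following limits. They concern the Gross–Pitaevskii equation, so quantum fluctuations are not included. Decay to the vacuum remains possible, and we do not determine the basins of attraction, whose size may depend on $L$. The proof gives no numerical value for $R$. By Eqs. (7) and (11), the opposite-vortex mode relaxes slowly, at a rate of order $\beta^{-2}$, so an experiment would call for an analysis at moderate $\beta$.

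## References

[1] G. Wirth, M. Ölschläger and A. Hemmerich, Nat. Phys. **7**, 147 (2011); J. Struck *et al.*, Science **333**, 996 (2011).

[2] T. Gericke *et al.*, Nat. Phys. **4**, 949 (2008); P. Würtz *et al.*, Phys. Rev. Lett. **103**, 080404 (2009).

[3] V. S. Shchesnovich, arXiv:1202.0956.

[4] S. Diehl *et al.*, Nat. Phys. **4**, 878 (2008).

[5] F. Petiziol and A. Eckardt, arXiv:2311.02170.

[6] V. A. Brazhnyi, V. V. Konotop, V. M. Pérez-García and H. Ott, Phys. Rev. Lett. **102**, 144101 (2009).

[7] R. Ceulemans, S. E. Begg, M. J. Davis and M. Wouters, arXiv:2509.25707.

[8] G. Möller and N. R. Cooper, arXiv:1111.0239; M. Payrits and R. Barnett, arXiv:1402.4850.

[9] T. Tanemura, Y. Ozeki and K. Kikuchi, Phys. Rev. Lett. **93**, 163902 (2004); A. M. Perego, S. K. Turitsyn and K. Staliunas, Light Sci. Appl. **7**, 43 (2018).

[10] I. Wilson-Rae *et al.*, Phys. Rev. Lett. **99**, 093901 (2007); F. Marquardt *et al.*, *ibid.* **99**, 093902 (2007).

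[11] R. Ma *et al.*, Nature **566**, 51 (2019).

[12] J. P. LaSalle, *The Stability of Dynamical Systems* (SIAM, Philadelphia, 1976).

[13] J. Prüss, G. Simonett and R. Zacher, J. Differential Equations **246**, 3902 (2009).
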